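\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{sylvester}{Sylvester's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[The Density of the Erd\H{o}s--Shapiro Distribution]{The Error Term for Euler's Function and the Density of the Erd\H{o}s--Shapiro Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Shapiro proved in 1955 that the error term $H(n)=\sum_{m\le n}\varphi(m)/m-6n/\pi^2$ has a continuous limiting distribution as $n$ runs through the integers. We prove that this distribution is absolutely continuous, although that of the increments of $H(n)$ is purely singular. Moreover, its density is everywhere positive, infinitely differentiable, and quasi-analytic, and the distribution over $n\le X$ converges to it with error $O(\log\log X/\log X)$. The same results hold for the error terms for the sum-of-divisors function and for the number of lattice points in a four-dimensional ball. All of the results are unconditional.
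\end{abstract}

\maketitle

\section{Introduction}

Euler's function $\varphi(n)$ counts the reduced residue classes modulo $n$. It satisfies
\[\frac{\varphi(n)}{n}=\sum_{d\mid n}\frac{\mu(d)}{d},\]
so that $\varphi(n)/n$ has mean value $6/\pi^2$. The fluctuations about this mean are measured by the two error terms
\[H(n)=\sum_{m\le n}\frac{\varphi(m)}{m}-\frac{6}{\pi^2}n,\qquad E(n)=\sum_{m\le n}\varphi(m)-\frac{3}{\pi^2}n^2,\]
which are related by $E(n)/n=H(n)+o(1)$. On the evidence of his tables, Sylvester proposed in 1883 that $E(n)$ never changes sign.

\begin{sylvester}[\cite{Sylvester}]
For every positive integer $n$, we have $E(n)>0$.
\end{sylvester}

There is indeed a positive bias, for Pillai and Chowla \cite{PC} showed that $H(n)$ has mean value $3/\pi^2$. Nevertheless, Sarma \cite{Sarma} observed that $E(820)<0$. Erd\H{o}s and Shapiro \cite{ES1} proved that $H(n)$ is unbounded in both directions, and Montgomery \cite{Montgomery} that it is $\Omega_\pm(\sqrt{\log\log n})$. One is therefore led to ask how the values of $H(n)$ are distributed.

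\begin{theorem}[Erd\H{o}s--Shapiro \cite{ES2}]
For each $u\in\R$, the limit
\[F(u)=\lim_{X\to\infty}\frac1X\#\{n\le X:H(n)\le u\}\]
exists, and $F$ is a continuous distribution function.
\end{theorem}

This theorem leaves open whether $F$ is absolutely continuous or singular, and to the best of our knowledge this has not been decided since. Further work on distributions of this kind includes that of P\'etermann \cite{Petermann}, of Lau \cite{Lau}, who also studied rates of convergence, and of Lemke Oliver and Soundararajan \cite{LOS}, who estimated the moments and tails of similar sums of sawtooth functions.

Neither answer is ruled out by analogy. Many error terms have smooth limiting distributions. On the other hand,
\[H(n)-H(n-1)=\frac{\varphi(n)}{n}-\frac{6}{\pi^2},\]
and Erd\H{o}s \cite{Erdos} proved that the limiting distribution of $\varphi(n)/n$ is purely singular. The restriction to integers is essential here: passing to a real variable convolves $F$ with a uniform distribution, which makes it absolutely continuous for a trivial reason.

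We show that $F$ is in fact very smooth.

\begin{theorem}\label{totient}
The function $F$ is infinitely differentiable, and $F'(u)>0$ for every $u\in\R$. There is a constant $C$ such that
\[|F^{(k+1)}(u)|\le (Ck\log(k+1))^k\]
for all $k\ge1$ and $u\in\R$. Furthermore, uniformly in $u$,
\[\frac1X\#\{n\le X:H(n)\le u\}=F(u)+O\left(\frac{\log\log X}{\log X}\right),\]
and the same is true with $E(n)/n$ in place of $H(n)$.
\end{theorem}

In particular, the proportion of $n\le X$ with $u<H(n)\le u+h$ is asymptotic to $F'(u)h$ whenever $u$ is fixed, $h\to0$, and $h\log X/\log\log X\to\infty$.

The proof uses little about the M\"obius function, so we work in the following generality.

\begin{definition}
A bounded function $a:\N\to\R$ is \emph{admissible} if there is a constant $\kappa$ such that
\begin{equation}\label{mean}
\sum_{d\le x}a(d)=\kappa x+O_A\left(\frac{x}{(\log x)^A}\right)
\end{equation}
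for every $A>0$, and if for all sufficiently large primes $p$,
\begin{equation}\label{nondeg}
\left|\sum_{m=1}^\infty\frac{a(pm)}{m^2}\right|\gg1.
\end{equation}
For such a function, we put $f(n)=\sum_{d\mid n}a(d)/d$ and $\beta=\sum_{d\ge1}a(d)/d^2$, and we define
\[H_a(n)=\sum_{m\le n}f(m)-\beta n+\frac\kappa2\log n,\qquad E_a(n)=\sum_{m\le n}mf(m)-\frac\beta2n^2.\]
\end{definition}

\begin{theorem}\label{general}
Let $a$ be admissible. Then there exist constants $c_a\in\R$ and $c,C>0$ and an even probability density $\rho_a$ on $\R$ with the following properties.
\begin{enumerate}
\item[(i)] The Fourier transform of $\rho_a$ satisfies
\[\widehat{\rho_a}(\xi)\ll\exp\left(-\frac{c|\xi|}{\log(|\xi|+2)}\right).\]
The function $\rho_a$ is infinitely differentiable, with $|\rho_a^{(k)}(u)|\le(Ck\log(k+1))^k$ for all $k\ge1$ and $u\in\R$.
\item[(ii)] For every $u\in\R$, we have $\rho_a(u)>0$.
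\item[(iii)] Uniformly for $u\in\R$ and $X\ge3$,
\[\frac1X\#\{n\le X:H_a(n)-c_a\le u\}=\int_{-\infty}^u\rho_a(t)\,dt+O\left(\frac{\log\log X}{\log X}\right),\]
and the same is true with $E_a(n)/n-(\beta-\kappa)/2$ in place of $H_a(n)-c_a$.
\end{enumerate}
\end{theorem}

For $a=\mu$, the prime number theorem gives \eqref{mean} with $\kappa=0$, and the sum in \eqref{nondeg} is $-6\pi^{-2}(1-p^{-2})^{-1}$. We shall see that $c_\mu=3/\pi^2=\beta/2$, so Theorem \ref{totient} is a special case of Theorem \ref{general}.

The choice $a=1$ gives $nf(n)=\sigma(n)$, the sum of the divisors of $n$. If instead $a(d)=8$ for $4\nmid d$ and $a(d)=-24$ for $4\mid d$, then by Jacobi's theorem $nf(n)$ is the number of representations of $n$ as a sum of four squares. Both choices are admissible, with $(\kappa,\beta)$ equal to $(1,\pi^2/6)$ and $(0,\pi^2)$ respectively.

\begin{corollary}
Each of the sequences
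\[\frac1n\left(\sum_{m\le n}\sigma(m)-\frac{\pi^2}{12}n^2\right),\qquad \frac1n\left(\#\{v\in\Z^4:|v|^2\le n\}-\frac{\pi^2}{2}n^2\right)\]
has a limiting distribution with an everywhere positive, infinitely differentiable density, and the rate of convergence is $O(\log\log X/\log X)$.
\end{corollary}

The usual way to prove that an almost periodic error term has a smooth distribution goes back to Jessen and Wintner \cite{JW}; see Heath-Brown \cite{HB} for the divisor problem and Rubinstein and Sarnak \cite{RS} for prime number races. Linear independence among the frequencies turns the Fourier transform of the distribution into an infinite product, whose factors are estimated separately. The frequencies of $H(n)$ are all of the rational numbers modulo one, and no such product is available.

We use instead the independence of the residues of $n$ modulo different primes. To estimate the Fourier transform at $\xi$, we single out the primes in $(P,2P]$, where $P$ is a large constant multiple of $|\xi|$. The terms involving exactly one of these primes give rise to a product. Most of its $L^2$-mass lies on functions that involve $\gg P/\log P$ of the primes at once. The exponential of the terms involving two or more of them is very close to a sum of functions that each involve far fewer. These two factors are therefore almost orthogonal.

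The decomposition here is that of Hoeffding \cite{Hoeffding}. Expanding the nonlinear terms against the linear ones is a familiar device for $U$-statistics \cite{BGZ}, and related arguments give local limit theorems for random graphs \cite{GK}. Our main arithmetic input is Lemma \ref{linear}, which shows that the linear terms are nondegenerate whatever the residues modulo the smaller primes may be.

Throughout, $a$ is admissible, implied constants may depend on $a$, and $e(t)=e^{2\pi it}$.

\section{An Explicit Expression for $H_a(n)$}

We equip $\widehat\Z=\prod_p\Z_p$ with its Haar probability measure, so that the coordinates $y_p$ of $y\in\widehat\Z$ are independent. We identify periodic functions on $\Z$ with their continuous extensions to $\widehat\Z$. The basic example is
\[\psi_d(n)=\left\{\frac nd\right\}-\frac{d-1}{2d},\]
which has mean zero and satisfies $|\psi_d|\le1/2$ and $\psi_1=0$. If $\omega^d=1$ and $\omega\ne1$, then $\sum_{r=0}^{d-1}r\omega^r=d/(\omega-1)$. Hence
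\begin{equation}\label{psi}
\psi_d(y)=-\frac1d\sum_{\substack{\alpha\in\frac1d\Z/\Z\\ \alpha\ne0}}\frac{e(\alpha y)}{1-e(-\alpha)}.
\end{equation}
It follows that for $d_1\mid d$,
\begin{equation}\label{cond}
\E(\psi_d\mid y\bmod d_1)=\frac{d_1}{d}\psi_{d_1},
\end{equation}
and that $\E(\psi_d\psi_{d'})=((d,d')^2-1)/(12dd')$.

For $M\ge1$, we define
\[W=-\sum_{d=1}^\infty\frac{a(d)}{d}\psi_d,\qquad W^{\le M}=-\sum_{d\le M}\frac{a(d)}{d}\psi_d,\qquad W^{>M}=W-W^{\le M}.\]
The first series converges in $L^2(\widehat\Z)$, and
\begin{equation}\label{tail}
\E|W^{>M}|^2\ll\sum_{d,d'>M}\frac{(d,d')^2}{(dd')^2}\ll\sum_{g=1}^\infty\frac1{g^2}\min\left\{1,\frac gM\right\}^2\ll\frac1M.
\end{equation}
As $\psi_d(-1-y)=-\psi_d(y)$, the distribution of $W$ is symmetric about the origin. The function $\rho_a$ will be its density.

By \eqref{psi}, the Fourier coefficient of $W^{\le M}$ at a reduced fraction $h/q$ with $0<|h|\le q/2$ is
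\begin{equation}\label{coeff}
w_M(h/q)=\frac{1}{1-e(-h/q)}\sum_{\substack{d\le M\\ q\mid d}}\frac{a(d)}{d^2}\ll\frac{1}{q|h|}.
\end{equation}

\begin{proposition}\label{explicit}
There is a constant $c_a$, with $c_\mu=3/\pi^2$, such that for large $X$ and $D=(\log X)^{20}$,
\begin{equation}\label{approx}
\frac1X\sum_{n\le X}\left|H_a(n)-c_a-W^{\le D}(n)\right|\ll\frac{1}{(\log X)^5}.
\end{equation}
Moreover, for $n\ge2$,
\begin{equation}\label{EH}
\frac{E_a(n)}{n}-\frac{\beta-\kappa}{2}=H_a(n)-c_a+O\left(\frac1{(\log n)^5}\right).
\end{equation}
\end{proposition}

\begin{proof}
We start from
\[H_a(n)=-\sum_{d=1}^\infty\frac{a(d)}{d}\left\{\frac nd\right\}+\frac\kappa2\log n.\]
This shows that $H_a(n)\ll\log 2n$, so the integers $n\le X/(\log X)^6$ make an acceptable contribution to \eqref{approx}.

Suppose that $X/(\log X)^6<n\le X$, and let $Y=X/(\log X)^{20}$. The function $g(t)=\{n/t\}/t$ satisfies $\int_Y^\infty t\,|dg(t)|\ll n/Y$. Partial summation and \eqref{mean} with $A=30$ therefore give
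\begin{align*}
\sum_{d>Y}\frac{a(d)}{d}\left\{\frac nd\right\}&=\kappa\int_0^{n/Y}\{v\}\,\frac{dv}{v}+O\left((\log X)^{-10}\right)\\
&=\frac\kappa2\log\frac nY+\kappa c'+O\left((\log X)^{-10}\right)
\end{align*}
for a constant $c'$. Similarly, there is a constant $c''$ such that
\[\sum_{d\le Y}\frac{a(d)(d-1)}{2d^2}=\frac\kappa2\log Y+c''+O\left((\log X)^{-10}\right).\]
Thus $H_a(n)=c_a+W^{\le Y}(n)+O((\log X)^{-10})$ with $c_a=-\kappa c'-c''$. For $a=\mu$, we have $\kappa=0$ and $c''=-3/\pi^2$.

It remains to remove the terms with $D<d\le Y$, which we split into ranges contained in intervals $(V,2V]$. We expand $a(d)\psi_d(n)/d$ by \eqref{psi}, writing $\alpha=h/d$ with $-d/2<h\le d/2$. The coefficient of $e(hn/d)$ is $\ll1/(V|h|)$, and for fixed $h\neq0$ the points $h/d$ are at least $1/(4V^2)$ apart modulo one. By the large sieve inequality in its dual form \cite{MV}, the sum over $d$ for fixed $h$ has mean square
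\[\ll\left(1+\frac{V^2}{X}\right)\frac{1}{Vh^2}\]
over $n\le X$. Summing over $h$ and then over the dyadic values of $V$, we find that
\[\frac1X\sum_{n\le X}\left|W^{\le Y}(n)-W^{\le D}(n)\right|\ll\frac{\log D}{\sqrt D}+\sqrt{\frac YX}\log X\ll(\log X)^{-9}.\]
This proves \eqref{approx}.

Finally, partial summation and Stirling's formula give
\[\frac{E_a(n)}{n}=H_a(n)+\frac{\beta-\kappa}{2}-\frac1n\sum_{m\le n}H_a(m)+O\left(\frac{\log n}{n}\right).\]
Since $\sum_{m\le n}W^{\le D}(m)\ll D$, we obtain \eqref{EH} from \eqref{approx} with $X=n$.
\end{proof}

\section{Moments of the Sawtooth Series}\label{sectionmoments}

Let $P$ be a sufficiently large real number, and write $L=\log P$. In this section and the next, \emph{the coordinates $y_p$ with $p\le P$ are fixed}. Expectations and the norms $\|\cdot\|_m$ refer to the remaining coordinates, and all estimates are uniform in the fixed ones.

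Let $\E_p$ denote the average over $y_p$. For a squarefree integer $s$ all of whose prime factors exceed $P$, we put
\[\Pi_s=\prod_{p\mid s}(1-\E_p)\prod_{\substack{p>P\\ p\nmid s}}\E_p.\]
The operator $\Pi_s$ retains the character $e(\alpha y)$ if the primes greater than $P$ in the denominator of $\alpha$ are precisely those dividing $s$, and it annihilates the character otherwise. Thus $W=\sum_s\Pi_sW$. We estimate sums of these components with the following inequality.

\begin{lemma}[Rio {\cite[Proposition 2.1]{Rio}}]\label{rio}
Let $m\ge2$, and let $Y,Z\in L^m$ be real random variables with $\E(Z\mid Y)=0$. Then
\[\|Y+Z\|_m^2\le\|Y\|_m^2+(m-1)\|Z\|_m^2.\]
\end{lemma}

For $p>P$, we set
\begin{equation}\label{U}
u_p=\frac{2}{p^{1-1/L}-1}\ll\frac1P,\qquad U=\sum_{p>P}u_p^2\ll\frac1{PL},
\end{equation}
where the second bound follows from Chebyshev's estimate. The next lemma plays the part of Bonami's inequality \cite{Bonami}.

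\begin{lemma}\label{moments}
For $M\ge1$, we have
\begin{equation}\label{sup}
\sup_y|\Pi_sW^{>M}(y)|\ll LM^{-1/L}\prod_{p\mid s}u_p.
\end{equation}
For any $m\ge2$ and any set $\mathcal S$ of integers $s$ as above,
\begin{equation}\label{Lm}
\bigg\|\sum_{s\in\mathcal S}\Pi_sW^{>M}\bigg\|_m\ll LM^{-1/L}\bigg(\sum_{s\in\mathcal S}\prod_{p\mid s}mu_p^2\bigg)^{1/2}.
\end{equation}
The implied constants depend only on $\sup_d|a(d)|$.
\end{lemma}

Note that the case $M=1$ concerns $W$ itself.

\begin{proof}
We have $\Pi_s\psi_d=0$ unless $s\mid d$. In that case, write $d=d_1d_2$, where $d_1$ is the largest divisor of $d$ composed of primes that are at most $P$ or that divide $s$. By \eqref{cond}, $|\Pi_s\psi_d|\le2^{\omega(s)}/d_2$, where $\omega(s)$ is the number of prime factors of $s$. We majorise the condition $d>M$ by $(d/M)^{1/L}$ and sum over $d_1$ and $d_2$. This gives
\[|\Pi_sW^{>M}|\ll M^{-1/L}\,\zeta(2-1/L)\prod_{p\le P}\left(1-p^{1/L-1}\right)^{-1}\prod_{p\mid s}u_p.\]
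For $p\le P$ we have $p^{1/L}=1+O(\log p/L)$, so the first product is $\ll L$ by Mertens' estimates. This proves \eqref{sup}.

Suppose that $\mathcal S$ is finite, and let $G$ be the sum in \eqref{Lm}. By Lemma \ref{rio},
\[\|G\|_m^2\le\|\E_pG\|_m^2+m\|(1-\E_p)G\|_m^2.\]
Repeating this for every prime that divides an element of $\mathcal S$, we obtain
\[\|G\|_m^2\le\sum_{s\in\mathcal S}m^{\omega(s)}\|\Pi_sW^{>M}\|_m^2,\]
and \eqref{Lm} follows from \eqref{sup}. Since $\sum_s\prod_{p\mid s}mu_p^2\le e^{mU}$, the series converges in $L^m$ when $\mathcal S$ is infinite, and the bound persists.
\end{proof}

\section{Bounds on the Fourier Transform}\label{sectionfourier}

This section is devoted to the following estimate.

\begin{proposition}\label{decay}
There are constants $B\ge1$ and $c>0$ such that for all sufficiently large $P$ and all $|\xi|\le P/B$, we have almost surely
\[\E\left(e^{i\xi W}\;\middle|\;(y_p)_{p\le P}\right)\ll\exp\left(-\frac{c\,\xi^2}{P\log P}\right).\]
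\end{proposition}

Let $\PP$ be the set of primes in $(P,2P]$, and let $z=(y_p)_{p>2P}$. We write
\[W=R_0+R_1+R_2+\cdots,\]
where $R_j$ is the sum of the $\Pi_sW$ for which $s$ has exactly $j$ prime factors in $\PP$. Then $R_0$ depends only on $z$, and
\[R_1=\sum_{p\in\PP}g_p(y_p,z),\]
where $g_p$ is the sum of the $\Pi_sW$ for which $p$ is the one prime of $\PP$ dividing $s$. By Lemma \ref{moments}, for $2\le m\le P$ we have, uniformly in $j$,
\begin{equation}\label{Rj}
\|R_j\|_m\ll L(mU)^{j/2}.
\end{equation}

We first show that each $g_p$ has size exactly $1/P$ as a function of $y_p$.

\begin{lemma}\label{linear}
Outside a set of $z$ of measure at most $e^{-P}$, we have for every $p\in\PP$ that
\[\E_p\,g_p^2\ll\frac1{P^2},\qquad \left|\E_p\big(g_p\,e(-y/p)\big)\right|\gg\frac1P.\]
\end{lemma}

\begin{proof}
Let $M=\exp(2L^2)$, and write $g_p=g_p'+g_p''$ according to the decomposition $W=W^{\le M}+W^{>M}$. Since $M^{-1/L}=P^{-2}$, Lemma \ref{moments} with $m=P$ gives $\|g_p''\|_P\ll LP^{-5/2}$. By the inequalities of Jensen and Markov,
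\[(\E_p|g_p''|^2)^{1/2}\le P^{-3/2}\]
outside a set of $z$ of measure at most $P^{-P/2}$. The union of these sets over $p\in\PP$ has measure at most $e^{-P}$. It therefore suffices to prove the two estimates for $g_p'$ and for every $z$.

The function $g_p'$ is the sum of $w_M(h/q)e(hy/q)$ over the reduced fractions $h/q$ modulo one for which $q\le M$ and $p$ is the one prime of $\PP$ dividing $q$. By \eqref{coeff}, the terms with $p^2\mid q$ contribute $O(P^{-2}(\log M)^2)$ at every point, and may be discarded.

The remaining fractions have the form $h/(pn)$, where $(h,n)=1$, $p\nmid hn$, and $|h|,n\le M$. By the Chinese remainder theorem, the characters attached to $h/(pn)$ and $h'/(pn')$ are orthogonal with respect to $\E_p$ unless
\begin{equation}\label{congruence}
hn'\equiv h'n\pmod p.
\end{equation}
The mean square of the remaining sum is therefore
\[\ll\frac1{P^2}\sum_{hn'\equiv h'n\ (\mathrm{mod}\ p)}\frac1{|hh'|nn'}.\]
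If $hn'=h'n$, then $h=h'$ and $n=n'$, and these terms contribute $O(1)$ to the sum. Otherwise $|hn'-h'n|\ge p$, so one of the four variables has absolute value at least $\sqrt{p/2}$. When the other three are fixed, \eqref{congruence} confines this variable to one residue class modulo $p$. The sum of the reciprocals of its absolute values is then $\ll P^{-1/2}+(\log M)/P\ll P^{-1/2}$. These terms thus contribute $O(P^{-1/2}(\log M)^3)$, and the first estimate follows.

The same reasoning with $h'=n'=1$ shows that
\[\E_p\big(g_p'\,e(-y/p)\big)=w_M(1/p)+O\left(P^{-3/2}\log M\right).\]
By \eqref{coeff} and \eqref{nondeg},
\[|w_M(1/p)|\ge\frac{1}{2\pi p}\bigg|\sum_{m\le M/p}\frac{a(pm)}{m^2}\bigg|\gg\frac1P,\]
which gives the second estimate.
\end{proof}

We say that a function has \emph{order at most $K$} if it is a finite sum of square-integrable functions, each of which depends only on $z$ and on at most $K$ of the coordinates $y_p$ with $p\in\PP$. Let $R=\sum_{j\ge2}R_j$.

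\begin{lemma}\label{loworder}
Let $B$ be a sufficiently large constant. If $|\xi|\le P/B$ and $K$ is an integer with $1\le K\le P/L$, then there is a function $G$ of order at most $K$ such that
\[\|e^{i\xi R}-G\|_2\le2^{1-K}.\]
\end{lemma}

\begin{proof}
Let $1\le n\le K$. Then $nU\ll L^{-2}$, so \eqref{Rj} and \eqref{U} give
\[\sum_{j\ge2}2^j\|R_j\|_{2n}\ll LnU\ll\frac nP.\]
Hence if $B$ is large enough,
\begin{equation}\label{tenth}
|\xi|\sum_{j\ge2}2^j\|R_j\|_{2n}\le\frac n{10}.
\end{equation}
We take
\[G=1+\sum_{1\le n<K}\frac{(i\xi)^n}{n!}\sum_{\substack{j_1,\dots,j_n\ge2\\ j_1+\dots+j_n\le K}}R_{j_1}\cdots R_{j_n},\]
which has order at most $K$.

As $R$ is real, $e^{i\xi R}$ differs from $\sum_{n<K}(i\xi R)^n/n!$ by at most $|\xi R|^K/K!$. By \eqref{tenth}, this has $L^2$-norm at most $(K/10)^K/K!\le(e/10)^K$. The terms of this Taylor polynomial that are missing from $G$ satisfy $1\le2^{j_1+\dots+j_n-K}$. By H\"older's inequality and \eqref{tenth}, their total $L^2$-norm is at most
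\[2^{-K}\sum_{1\le n<K}\frac{1}{n!}\bigg(|\xi|\sum_{j\ge2}2^j\|R_j\|_{2n}\bigg)^n\le2^{-K}\sum_{n\ge1}\left(\frac e{10}\right)^n\le2^{-K}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Suppose that $z$ lies outside the exceptional set of Lemma \ref{linear}. For $p\in\PP$, put
\[m_p=\E_pe^{i\xi g_p},\qquad v_p=\E_p|e^{i\xi g_p}-m_p|^2=1-|m_p|^2.\]
By the Cauchy--Schwarz inequality, Taylor's theorem, and Lemma \ref{linear},
\[\sqrt{v_p}\ge\left|\E_p\big(e^{i\xi g_p}e(-y/p)\big)\right|\ge|\xi|\left|\E_p\big(g_p\,e(-y/p)\big)\right|-\frac{\xi^2}{2}\E_p\,g_p^2\gg\frac{|\xi|}{P},\]
provided that $B$ is large enough. As $\#\PP\gg P/L$, there is a constant $0<c_1\le1$ such that
\[\sum_{p\in\PP}v_p\ge4K,\qquad K=\left\lfloor\frac{c_1\xi^2}{PL}\right\rfloor.\]
We have $K\le P/L$, and we may assume that $K\ge1$, since otherwise there is nothing to prove.

We now expand
\[e^{i\xi R_1}=\sum_{S\subset\PP}A_S,\qquad A_S=\prod_{p\in S}\left(e^{i\xi g_p}-m_p\right)\prod_{p\in\PP\setminus S}m_p.\]
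For fixed $z$, the functions $A_S$ are orthogonal, and
\begin{align*}
\sum_{\#S\le K}\E\left(|A_S|^2\mid z\right)&\le\sum_{S\subset\PP}2^{K-\#S}\prod_{p\in S}v_p\prod_{p\in\PP\setminus S}(1-v_p)\\
&=2^K\prod_{p\in\PP}\left(1-\frac{v_p}{2}\right)\le2^Ke^{-2K}\le e^{-K}.
\end{align*}
Let $G$ be as in Lemma \ref{loworder}, so that $\|G\|_2\le2$. If $\#S>K$, then each summand of $G$ is independent of $y_p$ for some $p\in S$, while $\E_pA_S=0$. Hence $\E(A_SG\mid z)=0$, and so
\[\left|\E\left(e^{i\xi R_1}G\mid z\right)\right|\le e^{-K/2}\,\E\left(|G|^2\mid z\right)^{1/2}.\]
Since $R_0$ depends only on $z$, we may integrate this bound over $z$. Using the Cauchy--Schwarz inequality on the exceptional set, we conclude that
\[|\E e^{i\xi W}|\le\left|\E\left(e^{i\xi R_0}e^{i\xi R_1}G\right)\right|+2^{1-K}\le2e^{-K/2}+2e^{-P/2}+2^{1-K}\ll e^{-K/2}.\qedhere\]
\end{proof}

\section{Smoothness and Positivity of the Density}

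From now on, $\E$ again denotes the average over all of $\widehat\Z$. We write $\mathcal F_P$ for the $\sigma$-algebra generated by the coordinates $y_p$ with $p\le P$. Let $P$ be large and let $|\xi|\ge P/B$. We apply Proposition \ref{decay} with $B|\xi|$ in place of $P$, and then average over the coordinates with $P<p\le B|\xi|$. This gives, for some constant $c>0$,
\begin{equation}\label{largexi}
\E\left(e^{i\xi W}\mid\mathcal F_P\right)\ll\exp\left(-\frac{c|\xi|}{\log(|\xi|+2)}\right)\qquad(|\xi|\ge P/B).
\end{equation}
The conditional characteristic function is continuous in $\xi$, so almost surely this holds for all such $\xi$ at once.

\begin{lemma}\label{denjoy}
Let $\nu$ be a probability measure on $\R$ with $\widehat\nu(\xi)\ll\exp(-c|\xi|/\log(|\xi|+2))$. Then $\nu$ has an infinitely differentiable density $\rho$, and $|\rho^{(k)}|\le(Ck\log(k+1))^k$ for some $C$ and all $k\ge1$. Moreover, $\nu$ gives positive mass to every nonempty open interval.
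\end{lemma}

\begin{proof}
By Fourier inversion, $\nu$ has a smooth density with
\[|\rho^{(k)}(u)|\ll\int_0^\infty\xi^k\exp\left(-\frac{c\xi}{\log(\xi+2)}\right)d\xi.\]
Let $\xi_0=C_1k(\log(k+1))^2$ with $C_1$ large. For $\xi\ge\xi_0$, the integrand is at most $\exp(-c\xi/(2\log(\xi+2)))$, so this range contributes $O(1)$. For $\xi\le\xi_0$, we have $\log(\xi+2)\ll\log(k+1)$, so this range contributes at most $k!(C_2\log(k+1))^{k+1}$. This proves the bound on the derivatives.

Since $\sum_k1/(k\log(k+1))$ diverges, the Denjoy--Carleman theorem \cite[Theorem 19.11]{Rudin} shows that $\rho$ belongs to a quasi-analytic class. If it vanished on an interval, it would therefore vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (i)]
Take the expectation of \eqref{largexi} for a fixed $P$, and apply Lemma \ref{denjoy} to the distribution of $W$. Its density $\rho_a$ is even because this distribution is symmetric.
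\end{proof}

Quasi-analyticity still permits $\rho_a$ to have isolated zeroes. To exclude them, we follow the martingale $M_P=\E(W\mid\mathcal F_P)$ until it crosses a given point, and then apply a local limit theorem to what remains.

\begin{proof}[Proof of Theorem \ref{general} (ii)]
Fix $u\in\R$ and a large prime $P_0$. If $P<p$ are consecutive primes, then $M_p-M_P=\Pi_pW$ in the notation of Section \ref{sectionmoments}, and this is $O(L/P)$ by \eqref{sup}. By \eqref{largexi} and Lemma \ref{denjoy}, the conditional distribution of $W$ given $\mathcal F_{P_0}$ almost surely gives positive mass to both $(-\infty,u)$ and $(u,\infty)$. As $M_P\to W$ almost surely, there is a positive probability that $M_P-u$ vanishes or changes sign as $P$ runs through the primes from $P_0$ onwards. Consequently there are a prime $P\ge P_0$ and an event $\mathcal A\in\mathcal F_P$ of positive probability on which
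\begin{equation}\label{close}
M_P-u\ll L/P.
\end{equation}

We condition on $\mathcal F_P$ and write
\[W-M_P=Y+Z,\qquad Y=\sum_{p>P}\Pi_pW,\qquad Z=\sum_{\omega(s)\ge2}\Pi_sW.\]
By Lemma \ref{moments}, $\|Z\|_2\ll LU\ll1/P$. The summands of $Y$ are conditionally independent, have mean zero, and are $O(Lu_p)$. The conditional variance $\tau^2$ of $Y$ thus satisfies $\tau^2\ll L^2U\ll L/P$. Comparing the characteristic function of each summand with that of a Gaussian of the same variance, we obtain
\[\E\left(e^{i\xi(W-M_P)}\mid\mathcal F_P\right)=e^{-\tau^2\xi^2/2}+O\bigg(|\xi|^3L^3\sum_{p>P}u_p^3+\frac{|\xi|}{P}\bigg).\]
For $|\xi|\le\Xi=L^2\sqrt P$, the error term is $O(P^{-1/3})$ by \eqref{U}. By Proposition \ref{decay} and \eqref{largexi}, the absolute value of the left-hand side has integral $O(1)$ over $|\xi|>\Xi$. The conditional density of $W$ at $u$ is therefore
\[\frac1{2\pi}\int_{-\Xi}^{\Xi}e^{-\tau^2\xi^2/2}\cos\big(\xi(u-M_P)\big)\,d\xi+O\left(P^{1/6}L^2\right).\]
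On $\mathcal A$, the cosine is at least $1/2$ by \eqref{close}, so the integral is $\gg\sqrt{P/L}$. Hence the conditional density at $u$ is positive on $\mathcal A$ if $P_0$ is large enough. It is always nonnegative, and by Fourier inversion, \eqref{largexi}, and Fubini's theorem, its expectation is $\rho_a(u)$. Thus $\rho_a(u)>0$.
\end{proof}

\section{The Rate of Convergence}

We may assume that $X$ is a large integer, and we write $\E_X$ for the average over $1\le n\le X$. As before, $D=(\log X)^{20}$. We compare characteristic functions by means of a truncated Taylor expansion, in the manner of Lamzouri, Lester, and Radziwi\l\l{} \cite{LLR}, and then apply the following inequality.

\begin{lemma}[Esseen; see {\cite[\S XVI.3]{Feller}}]\label{esseen}
Let $F_1,F_2$ be distribution functions with characteristic functions $\phi_1,\phi_2$, and suppose that $F_2$ has a density bounded by $A$. Then for every $T>0$,
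\[\sup_u|F_1(u)-F_2(u)|\ll\frac AT+\int_{-T}^T\frac{|\phi_1(\xi)-\phi_2(\xi)|}{|\xi|}\,d\xi,\]
with an absolute implied constant.
\end{lemma}

\begin{lemma}\label{compare}
There is a constant $\theta>0$ such that for $|\xi|\le\theta\log X/\log\log X$,
\[\E_Xe^{i\xi W^{\le D}(n)}-\E e^{i\xi W}\ll\min\left\{|\xi|\log D,\frac1{(\log X)^5}\right\}.\]
\end{lemma}

\begin{proof}
The first bound holds because $W^{\le D}\ll\log D$ and $\E|W|\ll1$. For the second, \eqref{tail} allows us to replace $W$ by $W^{\le D}$, at a cost of $O(|\xi|D^{-1/2})$. We take
\[P=\frac{\log X}{100},\qquad K=2\left\lfloor\frac{\log X}{200\log\log X}\right\rfloor,\]
and write $W^{\le D}=S+V$ with $S=\Pi_1W^{\le D}$.

The function $S$ has a period that is at most $D^{\pi(P)}$, and this is at most $X^{1/4}$ by the prime number theorem. We may also write $V=\sum_{d\le D}V_d$, where $V_d=-a(d)(\psi_d-\Pi_1\psi_d)/d$ has period $d$, and $\sum_d\sup|V_d|\le C_3\log D$. For $j\le K$, each product $e^{i\xi S}V_{d_1}\cdots V_{d_j}$ has a period that is at most $X^{1/4}D^K\le X^{1/2}$. Hence for all real $\xi$,
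\begin{equation}\label{periodic}
\E_X\left(e^{i\xi S}V^j\right)-\E\left(e^{i\xi S}V^j\right)\ll X^{-1/2}(C_3\log D)^j\qquad(0\le j\le K).
\end{equation}
Furthermore, we apply Lemma \ref{moments} to the restriction of $a$ to $d\le D$, with $\mathcal S$ the set of all $s>1$. Since $K\ll P/L$, this gives
\[(\E V^K)^{1/K}\ll L(KU)^{1/2}\ll1.\]

Now $e^{i\xi(S+V)}$ differs from $e^{i\xi S}\sum_{j<K}(i\xi V)^j/j!$ by at most $(\xi V)^K/K!$, as $K$ is even. We apply \eqref{periodic} to each term, and with $\xi=0$ to the moment in the remainder. We find that
\[\E_Xe^{i\xi W^{\le D}(n)}-\E e^{i\xi W^{\le D}}\ll\left(\frac{C_4|\xi|}{K}\right)^K+X^{-1/2}\exp(C_3|\xi|\log D).\]
If $\theta$ is small enough, this is $\ll2^{-K}+X^{-1/4}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (iii)]
The density $\rho_a$ is bounded by part (i). Lemmas \ref{esseen} and \ref{compare} with $T=\theta\log X/\log\log X$ therefore show that, uniformly in $u$,
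\[\frac1X\#\{n\le X:W^{\le D}(n)\le u\}=\int_{-\infty}^u\rho_a(t)\,dt+O\left(\frac{\log\log X}{\log X}\right).\]
By Proposition \ref{explicit} and Markov's inequality, both $H_a(n)-c_a$ and $E_a(n)/n-(\beta-\kappa)/2$ lie within $1/\log X$ of $W^{\le D}(n)$ for all but $O(X/(\log X)^4)$ integers $n\le X$. Changing $u$ by $1/\log X$ changes the integral by $O(1/\log X)$, and the result follows.
\end{proof}

Two finer questions are not settled by these arguments. The bound on $\widehat{\rho_a}$ falls short of exponential decay by a logarithm in the exponent, so we do not determine whether $\rho_a$ is real-analytic. Nor do we know whether the rate of convergence in Theorem \ref{general} (iii) is best possible.

\end{document}
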